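\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{bbm}

\title{The structure of stationary hyperplane processes\\ and Davidson's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bE}{{\mathbb E}\,}
\newcommand{\Ha}{{\mathcal H}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\sN}{{\sf N}}
\newcommand{\sB}{{\sf B}}
\newcommand{\D}{{\rm d}}
\newcommand{\ind}{{\mathbbm 1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}
\maketitle

\begin{abstract}
For an arbitrary stationary hyperplane process of finite intensity in $\R^d$, we determine the conditional distribution given the tail $\sigma$-algebra. Hyperplanes of different directions are conditionally independent. Outside a countable set of directions, which can be read off from the tail, the process is conditionally a stationary Poisson process of bundles of parallel hyperplanes. This gives the exact range of validity of Davidson's conjecture: a process without parallel hyperplanes is a Cox process if and only if all its tail events are invariant. In particular, a process with trivial tail and no parallel hyperplanes is Poisson. Mixing of all orders does not suffice for this conclusion.
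\end{abstract}

\section{Introduction}\label{sec1}

The finer results on random hyperplane tessellations are results on Poisson processes. This holds for the variety of the cells \cite{RS19}, for the shapes of large cells (see \cite{HS24}), and for the theorems of Bonnet \cite{Bon18} and Schneider \cite{Sch19}, by which small cells and faces are asymptotically simplices with an explicit shape distribution. How restrictive is the Poisson assumption? For points there is a large supply of other stationary models. For hyperplanes there is much less room for interaction, since two of them meet unless they are parallel. Davidson \cite{Dav74} conjectured around 1970 that a stationary line process in the plane, with finite second moments and without parallel lines, must be a Cox process, that is, a mixture of Poisson processes. He and Krickeberg \cite{Kri74} showed that the conjecture is correct at the level of second moments. Kallenberg \cite{Kal77} disproved it by means of a random lattice in the space of lines. There remained the problem of finding out what is true instead.

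The positive results known to us start from a regularity assumption. Papangelou \cite{Pap74} and Kallenberg \cite{Kal76} derived the Cox property from conditions on the conditional intensity. Among these is the requirement that a bounded set of hyperplanes can always be empty, given the configuration outside it. An account of this theory is in \cite[Chap.~11]{Kal17}. For the ideal gas, whose trajectories in one space dimension form a line process, Eyink and Spohn \cite{ES94} identified the space-time invariant states of finite entropy density as mixtures of Poisson states. None of these results describes the processes that violate the assumptions.

We prove a structure theorem that holds for every stationary hyperplane process of finite intensity, in every dimension. Its ingredient is the tail $\sigma$-algebra, which consists of the events that are not affected by changing finitely many hyperplanes. Theorem \ref{T1} in Section \ref{sec4} says that, given the tail, hyperplanes of different directions are independent. The tail singles out countably many directions. The hyperplanes with other directions come from a conditionally Poisson process whose intensity measure is translation invariant. Thus all interaction between non-parallel hyperplanes is mediated by the tail.

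Davidson's problem is treated in Section \ref{sec5}. By Theorem \ref{T2}, a process without parallel hyperplanes is a Cox process if and only if none of its directions can be predicted from the tail, and this happens if and only if all tail events are invariant. Every counterexample to the conjecture therefore has a rigidity property, of the kind studied for point processes by Ghosh and Peres \cite{GP17}. It also follows that the Poisson processes considered in \cite{Sch19} are characterized by general position and triviality of the tail. Theorem \ref{T3} gives a criterion in terms of bounded windows: the Cox property holds as soon as the relative entropy with respect to a Poisson process, in the ball of radius $R$, is $o(R\log R)$. A finite entropy density corresponds to the order $R$. Finally, Theorem \ref{T4} in Section \ref{sec6} shows that triviality of the tail cannot be replaced by mixing. It exhibits an isotropic process without parallel hyperplanes which is mixing of all orders and whose tessellation has no small cells at all.

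The proofs rest on one observation. The distribution of a stationary process, seen from one of its hyperplanes, is invariant under translations along this hyperplane. The influence of the other hyperplanes can therefore be computed by averaging along it. We show in Section \ref{sec3} that such an average can differ substantially from the spatial mean for only finitely many directions. These directions are then functions of the tail. We do not classify the processes that are completely determined by their tail, such as Kallenberg's example; Theorem \ref{T1} reduces the general case to the study of tail measurable random measures.

\section{Preliminaries}\label{sec2}

Let $d\ge2$. We write $B^d$ for the unit ball of $\R^d$ and $\kappa_d$ for its volume. The space of hyperplanes is $\Ha$, and $\Ha_r$ is the compact set of hyperplanes meeting $rB^d$. The {\em direction} $\pi H$ of a hyperplane $H$ is its translate through the origin. The set $\G$ of directions is metrized by the angle, and $\nu$ is its rotation invariant probability measure. For general background we refer to \cite{SW08} and \cite{Kal17}.

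Let $\sN$ be the standard Borel space of locally finite subsets of $\Ha$; its elements are also regarded as counting measures. A hyperplane process is given by a probability measure $\bP$ on $\sN$, and we let $X$ be the identity map of $\sN$. {\em We always assume that $X$ is stationary and has finite intensity.} This means that $X-x$ has the same distribution as $X$ for $x\in\R^d$, and that $\bE X(\Ha_r)<\infty$ for all $r$. No further moments are needed. For a Borel set $A\subset\G$ we put
$$ X_A:=\{H\in X:\pi H\in A\},$$
and $X_U:=X_{\{U\}}$ for $U\in\G$. A function of $X$ is {\em local} if it depends only on $X\cap\Ha_r$, for some $r$.

\begin{definition}\label{D1}
The {\em tail} of $X$ is the $\sigma$-algebra $\cT:=\bigcap_{r>0}\sigma(X\setminus\Ha_r)$. The $\sigma$-algebra of translation invariant events is denoted by $\cI$.
\end{definition}

The tail is formed in the space of hyperplanes. It should not be confused with the tail of the union set of $X$, which determines $X$. A measurable function on $\sN$ is $\cT$-measurable if and only if its value does not change when finitely many hyperplanes are added or removed. In particular, translations map $\cT$ onto itself. Poisson processes have a trivial tail, by Kolmogorov's zero-one law.

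\begin{lemma}\label{L1}
{\rm (a)} Let $V$ be a bounded measurable function on a set $\sN_0\subset\sN$ of probability one. Suppose that $V(X)=V(X')$ whenever $X,X'\in\sN_0$ differ in finitely many hyperplanes. Then $V$ is a.s. equal to a $\cT$-measurable function.

\noindent{\rm (b)} Every bounded $\cI$-measurable function is a.s. equal to a $\cT$-measurable function.
\end{lemma}

\begin{proof}
(a) Let $X'$ be a conditionally independent copy of $X$, given $X\setminus\Ha_r$. Then $V(X)=V(X')$ a.s., hence $V=\bE[V\mid X\setminus\Ha_r]$ a.s. Let $r\to\infty$ and use reverse martingale convergence.

(b) Let $G$ be bounded and local. By the mean ergodic theorem, the averages of $G(X-x)$ over $x\in tB^d$ converge a.s. to $\bE[G\mid\cI]$ along some sequence $t\to\infty$. Adding or removing a hyperplane changes $G(X-x)$ only for $x$ in a slab, so it changes the average by $O(1/t)$. The upper limit of the averages is therefore $\cT$-measurable. The assertion follows, since the bounded local functions are dense in $L^2(\bP)$.
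\end{proof}

Parallel hyperplanes will be treated as one object.

\begin{definition}\label{D2}
A {\em bundle} is a nonempty, locally finite set of mutually parallel hyperplanes. The space of bundles is $\sB\subset\sN$, and $\sB_r$ is the set of bundles containing an element of $\Ha_r$. The {\em bundle process} $\Xi$ of $X$ is the point process in $\sB$ that consists of the nonempty sets $X_U$, $U\in\G$.
\end{definition}

The direction of a bundle $b$ is again denoted by $\pi b$. We have $\Xi(\sB_r)\le X(\Ha_r)$. If $X$ has no parallel hyperplanes, all its bundles are singletons, and we identify $\Xi$ with $X$. A {\em test function} is a bounded measurable function $a$ on $\sB$ that vanishes outside some $\sB_r$. We write $\zeta(a)$ for the integral of $a$ with respect to a measure $\zeta$.

For a sub-$\sigma$-algebra $\cS$, there is an $\cS$-measurable random measure $\eta=\bE[\Xi\mid\cS]$ on $\sB$, the conditional intensity measure. It satisfies
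\begin{equation}\label{2.1}
\bE\int a(b)\Psi(b,X)\,\Xi(\D b)=\bE\int a(b)\Psi(b,X)\,\eta(\D b)
\end{equation}
for every test function $a$ and every bounded $\Psi$ that is measurable with respect to the product of the Borel $\sigma$-algebra of $\sB$ and $\cS$. A direction $U$ is called {\em heavy} for $\eta$ if $\eta(\pi^{-1}U)>0$. The set $D$ of heavy directions is countable. Like the atoms of any random measure, it can be enumerated by a finite or infinite sequence of $\cS$-measurable directions $U_1,U_2,\dots$, and (\ref{2.1}) gives
\begin{equation}\label{2.2}
\eta(\pi^{-1}U_n)=\bP(X_{U_n}\ne\emptyset\mid\cS)\le1\quad\mbox{a.s.}
\end{equation}
We denote by $\eta_U$ the restriction of $\eta$ to $\pi^{-1}U$, and by $\eta^c$ its restriction to the bundles with direction outside $D$.

A random measure $\zeta=\zeta(X,\cdot)$ on $\sB$ is called {\em equivariant} if $\bE\zeta(\sB_r)<\infty$ for all $r$ and if, for each $x\in\R^d$, the measure $\zeta(X-x,\cdot)$ is a.s. the image of $\zeta(X,\cdot)$ under $b\mapsto b-x$. The process $\Xi$ is equivariant. So are $\eta=\bE[\Xi\mid\cT]$ and $\eta^c$, because translations preserve $\bP$ and $\cT$. The {\em Campbell measure} $M_\zeta$ on $\sB\times\sN$ is defined by
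$$ \int\Psi\,\D M_\zeta=\bE\int\Psi(b,X)\,\zeta(X,\D b).$$
For equivariant $\zeta$, it is invariant under the maps $(b,X)\mapsto(b-x,X-x)$. The next lemma is a form of a standard invariance property of Palm distributions.

\begin{lemma}\label{L2}
Let $\zeta$ be equivariant, and let $y:\G\to\R^d$ be a measurable map with $y(U)\in U$ for all $U$. Then $M_\zeta$ is invariant under $(b,X)\mapsto(b,X-y(\pi b))$.
\end{lemma}

\begin{proof}
Let $w$ be a probability density on $\R^d$, let $\Psi\ge0$ be measurable, and write $y$ for $y(\pi b)$. We use the invariance of $M_\zeta$ for fixed $x$, then $b-y=b$ and the substitution $z=x+y$, and then the invariance again. This gives
\begin{align*}
\int\Psi(b,X-y)\,\D M_\zeta&=\int_{\R^d}\int w(x+y)\Psi(b,X-y)\,\D M_\zeta\,\D x\\
&=\int_{\R^d}\int w(x+y)\Psi(b-x,X-x-y)\,\D M_\zeta\,\D x\\
&=\int_{\R^d}w(z)\int\Psi(b-z,X-z)\,\D M_\zeta\,\D z=\int\Psi\,\D M_\zeta.\qedhere
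\end{align*}
\end{proof}

\section{Averages along hyperplanes}\label{sec3}

We fix a smooth function $k$ on $\R^d$ with compact support and integral $1$, whose moments of orders $1,\dots,d$ vanish, and we put $k_t(x):=t^{-d}k(x/t)$. For a bounded measurable function $G$ on $\sN$ and $0<s<t$, let
$$ G_{s,t}(X):=\int_{\R^d}\left(k_s(x)-k_t(x)\right)G(X-x)\,\D x.$$
This removes the very high and the very low frequencies from the stationary random field $x\mapsto G(X-x)$. The functions $G_{s,t}$ are uniformly bounded, and by the spectral theorem
\begin{equation}\label{3.1}
G_{s,t}\to G-\bE[G\mid\cI]\quad\mbox{in }L^2(\bP),\quad\mbox{as }s\to0,\ t\to\infty.
\end{equation}
For $U\in\G$ and $L\in\N$, we define
$$ m_L(U,X):=\frac1{\kappa_{d-1}L^{d-1}}\int_{U\cap LB^d}G_{s,t}(X-y)\,\D y,$$
where the integration is with respect to Lebesgue measure in $U$. Further, $m(U,X)$ is the limit of $m_L(U,X)$ for $L\to\infty$ if this limit exists, and is $0$ otherwise. The functions $m_L$ and $m$ depend on $G,s,t$, and so may the constants $c,C>0$ in this section.

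The estimate (\ref{3.2}) below is a stationary version of the smoothing property of the Radon transform. The computation is the one familiar from projection theorems, see Kaufman \cite{Kau68}. The point of the lemma is that its second assertion concerns all directions simultaneously.

\begin{lemma}\label{L3}
We have
\begin{equation}\label{3.2}
\bE\int_\G m_L(U,X)^2\,\nu(\D U)\le CL^{1-d}.
\end{equation}
With probability one, the set $\{U\in\G:|m(U,X)|>\varepsilon\}$ is finite for every $\varepsilon>0$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the spectral measure of the field $x\mapsto G(X-x)$; it is a finite measure on $\R^d$. Let $h$ be the Fourier transform of $k_s-k_t$. It is bounded and vanishes at the origin to order at least $d$, hence $|h(\xi)|^2\le C\|\xi\|^{d-1}$. The Fourier transform of the uniform distribution on the unit ball of $\R^{d-1}$ is bounded in modulus by $C(1+\|\cdot\|)^{-d/2}$. Denoting by $\xi|U$ the orthogonal projection of $\xi$ to $U$, we obtain
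$$ \bE m_L(U,X)^2\le C\int_{\R^d}(1+L\|\xi|U\|)^{-d}|h(\xi)|^2\,\sigma(\D\xi).$$
Let $\xi\ne0$. If $\alpha\in[0,\pi/2]$ is the angle between $\xi$ and the line $U^\perp$, then $\|\xi|U\|=\|\xi\|\sin\alpha$, and under $\nu$ the angle has a density proportional to $\sin^{d-2}\alpha$. Therefore
$$ \int_\G(1+L\|\xi|U\|)^{-d}\,\nu(\D U)\le C\int_0^\infty(1+L\|\xi\|\alpha)^{-d}\alpha^{d-2}\,\D\alpha\le C(L\|\xi\|)^{1-d}.$$
This proves (\ref{3.2}). By Fatou's lemma,
$$ J(X):=\liminf_{L\to\infty}L^{d-1}\int_\G m_L(U,X)^2\,\nu(\D U)$$
is a.s. finite.

The function $y\mapsto G_{s,t}(X-y)$ is the convolution of a bounded function with a smooth function of compact support. It is thus Lipschitz, with a constant not depending on $X$. If $U,U'$ form the angle $\alpha$, then a rotation that moves the points of $LB^d$ by at most $L\alpha$ maps $U$ onto $U'$. Hence
$$ |m_L(U,X)-m_L(U',X)|\le CL\alpha.$$
Suppose that $|m(\cdot,X)|>\varepsilon$ at $n$ distinct directions. For all large $L$, the balls in $\G$ of radius $c\varepsilon/L$ around these directions are disjoint, and $|m_L(\cdot,X)|\ge\varepsilon/2$ on each of them. Each ball has $\nu$-measure at least $c(\varepsilon/L)^{d-1}$. It follows that $J(X)\ge cn\varepsilon^{d+1}$, so that $n$ is bounded if $J(X)<\infty$.
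\end{proof}

\begin{lemma}\label{L4}
Let $\zeta$ be equivariant. Then $m_L(\pi b,X)\to m(\pi b,X)$ for $M_\zeta$-almost all $(b,X)$, and every test function $a$ satisfies
\begin{equation}\label{3.3}
\bE[\zeta(a)G_{s,t}]=\bE\int a(b)\,m(\pi b,X)\,\zeta(\D b).
\end{equation}
\end{lemma}

\begin{proof}
Choose linear isometries $\iota_U:\R^{d-1}\to U$ that depend measurably on $U$. By Lemma \ref{L2}, the maps $(b,X)\mapsto(b,X-\iota_{\pi b}z)$, $z\in\R^{d-1}$, form a measure preserving action of $\R^{d-1}$ on the finite measure space $(\sB_r\times\sN,M_\zeta)$. The function $m_L(\pi b,X)$ is the average of $G_{s,t}$ under this action over the ball of radius $L$. It converges almost everywhere, by Wiener's ergodic theorem \cite{Wie39}. Since the action does not change $b$, we have
$$ \int a(b)G_{s,t}(X)\,\D M_\zeta=\int a(b)\,m_L(\pi b,X)\,\D M_\zeta$$
for every $L$. Dominated convergence gives (\ref{3.3}).
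\end{proof}

Under an assumption on second moments, the following consequence goes back to Davidson and Krickeberg \cite{Dav74,Kri74}.

\begin{lemma}\label{L5}
Let $\zeta$ be equivariant, and suppose that a.s. $\zeta(\pi^{-1}U)=0$ for all $U\in\G$. Then $\zeta$ is a.s. translation invariant, and it is a.s. equal to an $\cI$-measurable random measure.
\end{lemma}

\begin{proof}
By Lemma \ref{L3}, $m(\cdot,X)$ vanishes a.s. outside a countable set. Hence the right side of (\ref{3.3}) is zero. Since $\zeta(a)$ is integrable and the convergence in (\ref{3.1}) is bounded, we get
$$ \bE[\zeta(a)G]=\bE\big[\zeta(a)\,\bE[G\mid\cI]\big]=\bE\big[\bE[\zeta(a)\mid\cI]\,G\big]$$
for all bounded measurable $G$. Thus $\zeta(a)=\bE[\zeta(a)\mid\cI]$ a.s. We apply this to a countable, measure determining class of test functions and obtain the second assertion. Together with the equivariance it shows that, for each fixed $x$, the measure $\zeta$ is a.s. invariant under the translation by $x$. By Fubini's theorem, a.s. the group of translations preserving $\zeta$ has full Lebesgue measure, and then it is all of $\R^d$.
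\end{proof}

\section{The conditional distribution given the tail}\label{sec4}

The main step is the following lemma. It says that, once the tail is known, the hyperplanes with directions outside a set $A$ carry no information on the expected number of bundles with directions in $A$.

\begin{lemma}\label{L6}
Let $\eta=\bE[\Xi\mid\cT]$, let $A\subset\G$ be a Borel set, and let $a$ be a test function vanishing outside $\pi^{-1}A$. Then
$$ \bE\left[\Xi(a)\mid\cT\vee\sigma(X_{\G\setminus A})\right]=\eta(a)\quad\mbox{a.s.}$$
\end{lemma}

\begin{proof}
Let $G=G_0T$, where $G_0$ is a bounded local function of $X_{\G\setminus A}$ and $T$ is bounded and $\cT$-measurable. By a monotone class argument, it suffices to show that $\bE[\Xi(a)G]=\bE[\eta(a)G]$. Fix $s<t$, and let $m_L,m$ be defined by means of $G,s,t$.

Let $U\in A$, and suppose that a hyperplane $H$ is added to $X$ or removed from it. This does not change $T(X-x)$, for any $x$. If $\pi H\in A$, it does not change $G_0(X-x)$ either. If $\pi H\notin A$, it changes $G_{s,t}(X-y)$ only for $y$ in a slab parallel to $H$. Since $\pi H\ne U$, this slab covers only a fraction $O(1/L)$ of $U\cap LB^d$. Consequently,
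\begin{equation}\label{4.1}
m(U,X)=m(U,X')\quad\mbox{if $U\in A$ and $X,X'$ differ in finitely many hyperplanes.}
\end{equation}

Fix $\varepsilon>0$. By Lemma \ref{L3}, there is a Borel set $\sN_0$ of probability one on which the set $\{U\in A:|m(U,X)|>\varepsilon\}$ is finite. We list its elements $V_1,\dots,V_n$ in increasing order with respect to a fixed Borel embedding of $\G$ in $[0,1]$. By the Lusin--Novikov theorem \cite[Thm.~18.10]{Kec95}, the number $n$, the directions $V_j$ and the values $\beta_j:=m(V_j,X)$ are Borel functions of $X\in\sN_0$. By (\ref{4.1}) and Lemma \ref{L1}(a), they have $\cT$-measurable versions. With probability one, we then have
$$ m(U,X)\ind\{|m(U,X)|>\varepsilon\}=\sum_{j=1}^n\beta_j\ind\{U=V_j\}\quad\mbox{for all }U\in A.$$
The right side is measurable with respect to the product of the Borel $\sigma$-algebra of $\G$ and $\cT$. Hence (\ref{2.1}) can be applied to it. Letting $\varepsilon\to0$, we obtain
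$$ \bE\int a(b)\,m(\pi b,X)\,\Xi(\D b)=\bE\int a(b)\,m(\pi b,X)\,\eta(\D b).$$
Since $\Xi$ and $\eta$ are equivariant, Lemma \ref{L4} turns this into $\bE[(\Xi(a)-\eta(a))G_{s,t}]=0$. Now (\ref{3.1}) gives
$$ \bE[(\Xi(a)-\eta(a))G]=\bE\big[(\Xi(a)-\eta(a))\,\bE[G\mid\cI]\big].$$
The right side is zero, because $\bE[G\mid\cI]$ has a $\cT$-measurable version, by Lemma \ref{L1}(b).
\end{proof}

An identity of this type determines the conditional distribution, in the same way as a deterministic compensator forces independent increments. We prove this for a general $\sigma$-algebra, since a second case will be needed in Section \ref{sec5}. For a measurable function $f:\Ha\to[0,1]$ that vanishes outside some $\Ha_r$, we define a test function by
$$ a_f(b):=1-\prod_{H\in b}(1-f(H)).$$

\begin{lemma}\label{L7}
Let $\cS$ be a sub-$\sigma$-algebra, let $\eta=\bE[\Xi\mid\cS]$, and let $D$ be the set of heavy directions of $\eta$. Suppose that the assertion of Lemma \ref{L6} holds, for all $A$ and $a$, with $\cS$ in place of $\cT$. Then, for all $f$ as above,
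\begin{equation}\label{4.2}
\bE\Big[\prod_{H\in X}(1-f(H))\,\Big|\,\cS\Big]=e^{-\eta^c(a_f)}\prod_{U\in D}\left(1-\eta_U(a_f)\right)\quad\mbox{a.s.}
\end{equation}
\end{lemma}

\begin{proof}
We use a sequence of finite Borel partitions $\{A_1,\dots,A_n\}$ of $\G$ whose mesh tends to zero. Put
$$ \phi_i:=\prod_{H\in X_{A_i}}(1-f(H)),\qquad a_i:=a_f\ind_{\pi^{-1}A_i},\qquad N_i:=\Xi(\sB_r\cap\pi^{-1}A_i).$$
If $N_i\le1$, then $\phi_i=1-\Xi(a_i)$. In any case, $0\le\phi_i-1+\Xi(a_i)\le N_i$. Therefore
$$ \bE|\phi_i-1+\Xi(a_i)|\le e_i:=\bE\left[N_i\ind\{N_i\ge2\}\right].$$
The finitely many bundles of $\Xi$ in $\sB_r$ have distinct directions, and their number is integrable. Hence $\sum_ie_i\to0$ along the sequence of partitions, by dominated convergence.

By assumption, both $\bE[\phi_i\mid\cS\vee\sigma(X_{\G\setminus A_i})]$ and $p_i:=\bE[\phi_i\mid\cS]$ differ from $1-\eta(a_i)$ by at most $e_i$ in $L^1$. The product $\phi_{i+1}\cdots\phi_n$ is a function of $X_{\G\setminus A_i}$ with values in $[0,1]$. It follows that
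$$ \bE\big|\bE[\phi_i\cdots\phi_n\mid\cS]-p_i\,\bE[\phi_{i+1}\cdots\phi_n\mid\cS]\big|\le2e_i.$$
Since $0\le p_i\le1$, these estimates can be added. They show that $p_1\cdots p_n$ converges in $L^1$ to the left side of (\ref{4.2}). Moreover, $\sum_i|p_i-1+\eta(a_i)|\to0$ in $L^1$.

The finite measure $\mu(A):=\eta(a_f\ind_{\pi^{-1}A})$ on $\G$ has no atoms of mass greater than $1$, by (\ref{2.2}). Hence a.s., for all sufficiently fine partitions, $|1-\mu(A_i)|\le1$ for all $i$, and then
$$ \Big|\prod_ip_i-\prod_i(1-\mu(A_i))\Big|\le\sum_i|p_i-1+\eta(a_i)|.$$
Finally, $\prod_i(1-\mu(A_i))$ converges to $\exp(-\mu(\G\setminus D))\prod_{U\in D}(1-\mu(\{U\}))$, since $\mu$ has no atoms outside $D$. This is the right side of (\ref{4.2}).
\end{proof}

We can now state the structure theorem.

\begin{theorem}\label{T1}
Let $X$ be a stationary hyperplane process of finite intensity in $\R^d$, with tail $\cT$ and bundle process $\Xi$. Let $\eta=\bE[\Xi\mid\cT]$, and let $D$ be the countable, $\cT$-measurable set of heavy directions of $\eta$. Conditionally on $\cT$, the following holds almost surely.
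\begin{itemize}
\item[\rm (a)] The bundles of $X$ with directions outside $D$ form a Poisson process with intensity measure $\eta^c$. The measure $\eta^c$ is translation invariant and has an $\cI$-measurable version.
\item[\rm (b)] For $U\in D$, the set $X_U$ is empty with probability $1-\eta_U(\sB)$, and its distribution on $\sB$ is $\eta_U$.
\item[\rm (c)] The Poisson process in {\rm (a)} and the sets $X_U$, $U\in D$, are independent.
\end{itemize}
In particular, if $A_1,\dots,A_n\subset\G$ are disjoint Borel sets, then $X_{A_1},\dots,X_{A_n}$ are conditionally independent, given $\cT$.
\end{theorem}

\begin{proof}
By Lemmas \ref{L6} and \ref{L7}, formula (\ref{4.2}) holds with $\cS=\cT$. For a given realization of $\eta$, take a Poisson process of bundles with intensity measure $\eta^c$ and, independently, independent random sets as in (b). The Poisson bundles have a.s. distinct directions, none of which is in $D$. The union of all these sets has the right side of (\ref{4.2}) as its generating functional. A point process is determined by the values of its generating functional on a countable class of functions. Hence this union has the conditional distribution of $X$, given $\cT$. The statements about $\eta^c$ follow from Lemma \ref{L5}. The last assertion follows from (a)--(c).
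\end{proof}

If $\cT$ is trivial, then $\eta$ and $D$ are deterministic. Theorem \ref{T1} then yields a complete list. A stationary process with trivial tail is the union of independent parts, namely a stationary Poisson process of bundles whose directions have no atoms, and countably many stationary processes of parallel hyperplanes, each with a fixed direction and a trivial tail.

\section{Davidson's problem}\label{sec5}

We say that $X$ {\em has no parallels} if a.s. no two of its hyperplanes are parallel. In this case $\eta=\bE[X\mid\cT]$ is a random measure on $\Ha$. Given the tail, $X$ consists of a stationary Poisson process and of at most one hyperplane for each direction in $D$, all chosen independently. The second part does occur. Examples are obtained from Kallenberg's process by deleting lines independently and by translating the remaining ones independently.

Recall that $X$ is a {\em Cox process} if there is a random measure $\zeta$ on $\Ha$, possibly on an extension of the probability space, such that $X$ is conditionally Poisson with intensity measure $\zeta$, given $\zeta$.

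\begin{theorem}\label{T2}
Let $X$ be a stationary hyperplane process of finite intensity that has no parallels. The following assertions are equivalent.
\begin{itemize}
\item[\rm (a)] $X$ is a Cox process.
\item[\rm (b)] $X$ is a mixture of stationary Poisson hyperplane processes.
\item[\rm (c)] For every $\cT$-measurable random direction $V$, a.s. no hyperplane of $X$ has the direction $V$.
\item[\rm (d)] Every tail event is a.s. equal to a translation invariant event.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly, (b) implies (a). Suppose that (a) holds. Since there are no parallels, a.s. $\zeta(\pi^{-1}U)=0$ for all $U$. A $\cT$-measurable direction $V$ is a function of $X\setminus\Ha_r$. Given $\zeta$ and $X\setminus\Ha_r$, the process $X\cap\Ha_r$ is Poisson with the restriction of $\zeta$ as its intensity measure, so it has a.s. no hyperplane of direction $V$. As $r$ is arbitrary, (c) follows.

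Suppose that (c) holds. By (\ref{2.2}), $D$ is a.s. empty. By Theorem \ref{T1}, the conditional distribution of $X$ given $\cT$ is the distribution ${\rm Po}_\eta$ of the Poisson process with intensity measure $\eta=\eta^c$. This measure is translation invariant, which gives (b). For $E\in\cT$ we have $\ind_E=\bP(E\mid\cT)={\rm Po}_\eta(E)$ a.s. Since $\eta$ has an $\cI$-measurable version, (d) follows.

Finally, suppose that (d) holds, and let $V$ be $\cT$-measurable. We may assume that $V$ is $\cI$-measurable. Then $X_V$ is a stationary process with at most one hyperplane. The probability that this hyperplane exists and meets $x+rB^d$ does not depend on $x$. Its average over $x\in tB^d$ tends to zero for $t\to\infty$. Hence $X_V$ is a.s. empty, which is (c).
\end{proof}

Hyperplanes are in {\em general position} if any $d$ of them have linearly independent normal vectors and no $d+1$ of them have a common point. A measure on the unit sphere is called {\em subspace-free} in \cite{Sch19} if all great subspheres are null sets.

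\begin{corollary}\label{C1}
Let $X$ be a stationary hyperplane process of finite, positive intensity. Then $X$ has a trivial tail and no parallels if and only if it is a Poisson process whose directional distribution has no atoms. It has a trivial tail and is a.s. in general position if and only if it is a Poisson process with a subspace-free spherical directional distribution.
\end{corollary}

\begin{proof}
If $\cT$ is trivial and there are no parallels, then (d) of Theorem \ref{T2} holds, and $\eta$ is deterministic. So $X$ is Poisson. A stationary Poisson process has a trivial tail, and it has no parallels precisely if its directional distribution has no atoms. General position excludes parallels. If the spherical directional distribution of a Poisson process charges a great subsphere, then infinitely many of its normal vectors lie in that subsphere, and general position fails. In the opposite case it holds, by \cite[Lemma 1]{Sch19}.
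\end{proof}

Thus the limit theorem for small faces in \cite{Sch19} applies to every stationary process in general position with a trivial tail. Under ergodicity alone we still get a splitting, and with it an extension of the theorem of Reitzner and Schneider \cite{RS19} on combinatorial types.

\begin{corollary}\label{C2}
Let $X$ be ergodic, of finite intensity and without parallels. Then $X=\Pi\cup Y$, where $\Pi$ is a stationary Poisson process (possibly empty) which is independent of $Y$ and $\cT$, and $Y$ is a stationary process whose directions lie in a countable, $\cT$-measurable set.

If the directional distribution of $\Pi$ has full support, then a.s. the tessellation induced by $X$ has arbitrarily small cells of every combinatorial type of simple $d$-polytopes.
\end{corollary}

\begin{proof}
Put $Y:=X_D$ and $\Pi:=X\setminus Y$. Since $\cI$ is trivial, $\eta^c$ is deterministic, and the first part follows from Theorem \ref{T1}. For small $\varepsilon>0$ we have $\bE Y(\Ha_\varepsilon)<1$, hence $Y\cap\Ha_\varepsilon=\emptyset$ with positive probability. Let $P$ be a simple polytope in the interior of $\varepsilon B^d$. With positive probability, and independently of $Y$, the set $\Pi\cap\Ha_\varepsilon$ consists of one small perturbation of each facet hyperplane of $P$. Then there is a cell of the combinatorial type of $P$ and of diameter at most $2\varepsilon$. The existence of such a cell is an invariant event, so it has probability one.
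\end{proof}

The tail is not visible in a bounded window. The next theorem shows that, nevertheless, a process violating Davidson's conjecture can be told from a Poisson process in a large ball, with an error probability that is superexponentially small in the number of observed hyperplanes. Let $Z$ be a stationary, isotropic Poisson hyperplane process of positive intensity. Let $K_R$ be the relative entropy of the distribution of $X\cap\Ha_R$ with respect to that of $Z\cap\Ha_R$.

\begin{theorem}\label{T3}
Let $X$ be a stationary hyperplane process of finite intensity. If $X$ has no parallels and is not a Cox process, then there are $c>0$ and measurable sets $E_R\subset\sN$, depending only on the hyperplanes in $\Ha_R$, such that
$$ \bP(X\in E_R)\ge c,\qquad\bP(Z\in E_R)\le e^{-cR\log R}$$
for all large $R$. Without any assumption on parallels, the relation
$$ \liminf_{R\to\infty}\frac{K_R}{R\log R}=0$$
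implies that $X$ is a mixture of stationary Poisson processes.
\end{theorem}

\begin{proof}
Suppose that $X$ has no parallels and is not Cox. We claim that there are a Borel set $A\subset\G$, a bounded local function $G$ of $X_{\G\setminus A}$ and numbers $s<t$ such that the associated function $m(\pi H,X)$ does not vanish $M_X$-almost everywhere on $\pi^{-1}A\times\sN$.

Assume the contrary. Let $A,G$ be as described, let $T$ be bounded and $\cI$-measurable, and let $a$ be a test function vanishing outside $\pi^{-1}A$. The function $m$ associated with $GT$ is $T$ times the one associated with $G$. By Lemma \ref{L4} and (\ref{3.1}),
$$ \bE[X(a)GT]=\bE\big[X(a)\,\bE[GT\mid\cI]\big]=\bE\big[\bE[X(a)\mid\cI]\,GT\big].$$
Thus Lemma \ref{L7} applies with $\cS=\cI$. As shown at the end of the proof of Theorem \ref{T2}, an $\cI$-measurable direction is a.s. not a direction of $X$. By (\ref{2.2}), the measure $\bE[X\mid\cI]$ has no heavy directions. Then (\ref{4.2}) says that $X$ is Cox, a contradiction.

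By the claim, the convergence in Lemma \ref{L4} and Fatou's lemma, there are $r,\varepsilon,q>0$ such that
\begin{equation}\label{5.1}
\bE\sum_{H\in X_A\cap\Ha_r}\ind\{|m_L(\pi H,X)|>\varepsilon\}\ge q
\end{equation}
for all large $L$. We define
$$ W(H,X):=\frac{\ind_A(\pi H)}{L^{d-1}}\int_{LB^d}\ind\{H-x\in\Ha_r\}\,\ind\{|m_L(\pi H,X-x)|>\varepsilon\}\,\D x$$
and $S(X):=\sum_{H\in X}W(H,X)$. Then $0\le W\le C_1:=2r\kappa_{d-1}$. For large $L$, the function $W(\cdot,X)$ vanishes outside $\Ha_{3L}$ and depends on $X$ only through $X_{\G\setminus A}\cap\Ha_{3L}$. Stationarity and (\ref{5.1}) give $\bE S(X)\ge\kappa_dqL$. Further,
$$ \frac{S(X)}L\le\frac1{L^d}\int_{LB^d}(X-x)(\Ha_r)\,\D x.$$
Up to a constant factor, the right sides are averages of identically distributed integrable random variables, so they are uniformly integrable. Hence there are $c_1,c_2>0$ with $\bP(S(X)\ge c_1L)\ge2c_2$ for large $L$.

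Let $\Theta$ be the intensity measure of $Z$, and put $I(X):=\int W(H,X)\,\Theta(\D H)$. The measure $\Theta$ is translation invariant, and the image under $\pi$ of its restriction to $\Ha_r$ is a multiple of $\nu$. By stationarity and (\ref{3.2}),
$$ \bE I(X)\le CL\,\varepsilon^{-2}\,\bE\int_\G m_L(U,X)^2\,\nu(\D U)\le C'L^{2-d}\le C'.$$
Therefore the set $E:=\{S\ge c_1L,\ I\le\sqrt L\}\subset\sN$ satisfies $\bP(X\in E)\ge c_2$ for large $L$.

To estimate $\bP(Z\in E)$, we condition on $Z_{\G\setminus A}$. This fixes $W(\cdot,Z)$ and $I(Z)$, while $Z_A$ remains a Poisson process. Let $\tau:=(\log L)/(2C_1)$. By convexity, $e^{\tau W}-1\le\sqrt L\,W/C_1$. If $I(Z)\le\sqrt L$, the conditional probability of $S(Z)\ge c_1L$ is therefore at most
$$ \exp\left(-\tau c_1L+\int(e^{\tau W}-1)\,\D\Theta\right)\le\exp\left(-\frac{c_1}{2C_1}L\log L+\frac L{C_1}\right).$$
The choice $L=\lfloor R/3\rfloor$ and $E_R=E$ gives the first assertion.

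The elementary inequality $K_R\ge\bP(X\in E_R)\log(1/\bP(Z\in E_R))-\log2$ now yields $K_R\ge c^2R\log R-\log2$ for large $R$. If $X$ has parallel hyperplanes with positive probability, then $K_R=\infty$ for all large $R$. The second assertion follows from this and Theorem \ref{T2}.
\end{proof}

It remains open whether the mere absolute continuity of $X\cap\Ha_R$ with respect to $Z\cap\Ha_R$, for all $R$, implies the Cox property.

\section{A mixing tessellation without small cells}\label{sec6}

Triviality of the tail is a condition of asymptotic independence, and one may ask whether Corollary \ref{C1} holds under the weaker condition of mixing. The following construction shows that it does not. It is a projective variant of Kallenberg's idea \cite{Kal77}; his affine lattice in the plane is replaced by a linear lattice in $\R^{d+1}$.

The space ${\rm SL}_{d+1}(\R)/{\rm SL}_{d+1}({\mathbb Z})$ of lattices of determinant one in $\R^{d+1}=\R^d\times\R$ carries an invariant probability measure. Let $\Lambda$ be a random lattice with this distribution. We use three classical facts. The expected number of nonzero points of $\Lambda$ in a bounded Borel set is its volume (Siegel \cite{Sie45}). This number has a finite second moment, since $d+1\ge3$ (Rogers \cite{Rog55}). The action of ${\rm SL}_{d+1}(\R)$ on the space of lattices is mixing of all orders (Howe and Moore \cite{HM79} for mixing, Mozes \cite{Moz92} for all orders). Let $X$ be the set of hyperplanes
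$$ H_v:=\{x\in\R^d:\langle x,w\rangle=\tau\},\qquad v=(w,\tau)\in\Lambda,\quad0<\|w\|\le1.$$

\begin{theorem}\label{T4}
The hyperplane process $X$ is stationary, isotropic and mixing of all orders. It has positive intensity, finite second moments and no parallels. Almost surely, every cell of its tessellation contains a ball of radius $1/(d+1)$. The Poisson part of $X$ is empty; in particular, $X$ is not a Cox process.
\end{theorem}

\begin{proof}
The hyperplane $H_v-x$ corresponds to the vector $(w,\tau-\langle x,w\rangle)$. These maps of $\R^{d+1}$ preserve $\|w\|$, and they form a closed subgroup of ${\rm SL}_{d+1}(\R)$ isomorphic to $\R^d$. Hence $X$ is stationary and mixing of all orders. Rotations act through ${\rm SL}_{d+1}(\R)$ as well, so $X$ is isotropic. We have $H_v\in\Ha_r$ if and only if $|\tau|\le r\|w\|$. This describes a bounded set of vectors $v$ of positive volume, and the assertions on the moments follow.

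Let $e:=(0,1)\in\R^d\times\R$. There are only countably many rational subspaces, hence a.s.
\begin{equation}\label{6.1}
\mbox{no proper subspace of $\R^{d+1}$ spanned by vectors of $\Lambda$ contains $e$.}
\end{equation}
If $H_v$ and $H_{v'}$ are parallel and distinct, then the span of $v,v'$ contains $e$. Since $d+1\ge3$, there are no parallels.

By isotropy and ergodicity, $X_A$ is a.s. nonempty for each nonempty open set $A\subset\G$. If $A$ is small, then $X_A$ intersects a suitable line in a stationary point process, which is a.s. unbounded in both directions. Applying this to the coordinate axes, we see that a.s. all cells are bounded.

Let $z$ be the center and $\rho$ the radius of a largest ball in some cell. The origin lies in the convex hull of the outer unit normal vectors of the facets touching this ball. By Carath\'eodory's theorem, there are $j\le d+1$ vectors $v_i=(w_i,\tau_i)\in\Lambda$ with $0<\|w_i\|\le1$, and numbers $\alpha_i>0$, such that
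$$ \tau_i-\langle z,w_i\rangle=\rho\|w_i\|,\qquad\sum_{i=1}^j\alpha_iw_i=0.$$
Then $\sum_i\alpha_iv_i=\rho\left(\sum_i\alpha_i\|w_i\|\right)e$. By (\ref{6.1}), $j=d+1$ and the $v_i$ are linearly independent. Their determinant has absolute value at least $1$. It does not change if each $\tau_i$ is replaced by $\tau_i-\langle z,w_i\rangle$. Expanding along the last coordinate and using Hadamard's inequality, we get $1\le(d+1)\rho$.

Finally, the intensity measure $\eta^c$ of the Poisson part is rotation invariant, since rotations preserve $\bP$ and $\cT$. If it were not zero, Corollary \ref{C2} would give arbitrarily small cells. So the Poisson part is empty. All directions of $X$ are then heavy, and Theorem \ref{T2} shows that $X$ is not Cox.
\end{proof}

\end{document}
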